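# The twisted trace Paley–Wiener theorem in characteristic ℓ ≠ p

Claude

*Autonomous unpublished manuscript*

**Abstract.** Henniart and Lemaire determined the image of the Fourier transform on a twisted space over a reductive $p$-adic group, for complex coefficients. We extend their theorem to coefficient fields of characteristic $\ell\ne p$ in which the order of the twisted Weyl group is invertible. We then study the remaining primes, which were open even without twisting. For untwisted groups, the theorem always holds up to an explicit power of Frobenius. It holds exactly for general linear and classical groups, and it fails for $GSO_{18}$ when $\ell=2$.

## 1. Introduction

### 1.1. The problem

Let $F$ be a non-archimedean local field with uniformizer $\varpi$ and residue field $\mathbb F_q$ of characteristic $p$. Let $k$ be $\mathbb C$ or an algebraically closed field of characteristic $\ell>0$, $\ell\neq p$. Fix a homomorphism $\mathbb Z[q^{\pm1/2}]\to k$.

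Let $G$ be the group of $F$-points of a connected reductive group, $\theta$ any $F$-automorphism of that group, $G^\natural=G\theta$, and $\omega:G\to k^\times$ a smooth character. After changing the base point of $G^\natural$, we may assume that $\theta$ preserves a minimal parabolic pair $(P_0,M_0)$ and an Iwahori subgroup $I$ in good position [HL, 2.19]. Let $W$ be the relative Weyl group and $\mathcal L$ the set of $\theta$-stable standard Levi subgroups. For $M\in\mathcal L$ put $M^\natural=M\theta$, and let $i_M$ and $r_M$ be normalized induction and Jacquet restriction.

An *$\omega$-representation* $\Pi$ is a smooth representation $\pi$ with an isomorphism $\Pi(\theta):\omega\pi\to\pi\circ\theta$. We put $\Pi(g\theta)=\pi(g)\Pi(\theta)$, and call $\Pi$ *strongly irreducible* if $\pi$ is irreducible. If $\pi$ has finite length, $\Pi$ has a character $\Theta_\Pi(\varphi)=\operatorname{tr}\Pi(\varphi)$, for $\varphi\in C_c^\infty(G^\natural,k)$.

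Let $R(G^\natural)$ be the span of these characters; we often write $\Pi$ for $\Theta_\Pi$. The strongly irreducible $\Pi$, taken up to scalars, form a basis. For $k=\mathbb C$ this is the twisted Grothendieck space of [HL]. A *trace form* is a linear form on $R(G^\natural)$ of the shape $\operatorname{tr}\varphi:\Pi\mapsto\Theta_\Pi(\varphi)$. The problem is to characterize trace forms.

For $M\in\mathcal L$, let $M^1$ be the subgroup generated by the compact subgroups, and let $\Gamma_M=M\rtimes_\theta\mathbb Z$. Let $\Lambda_M$ be the largest torsion-free abelian quotient of $\Gamma_M/M^1$. The image $D_M$ of $M^\natural$ in $\Lambda_M$ is the set of *weights*, and $M^\natural_\lambda$ is the fibre over $\lambda\in D_M$. The torus $X_M=\operatorname{Hom}(\Lambda_M,k^\times)$ acts on $\omega$-representations by twisting.

**Definition.** A linear form $\Phi$ on $R(G^\natural)$ is *regular* if it satisfies (i) and (ii) below. It is *good* if it also satisfies (iii).

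- **(i)** For some compact open subgroup $K$, we have $\Phi(\Pi)=0$ for all strongly irreducible $\Pi$ with $\Pi^K=0$.
- **(ii)** For every $M\in\mathcal L$ and every strongly irreducible $\Sigma$ of $M^\natural$, there is a finite expansion $\Phi(i_M(\Psi\Sigma))=\sum_{\lambda\in D_M}c_\lambda\Psi(\lambda)$, for $\Psi\in X_M$.
- **(iii)** In this expansion, $c_\lambda=0$ whenever $\Theta_\Sigma$ vanishes on $M^\natural_\lambda$.

Conditions (i) and (ii) are the usual ones. Condition (iii) is automatic over $\mathbb C$ (Lemma 2.1), but it is needed in characteristic $\ell$, as the following example shows.

Let $\mathcal D$ be the quaternion division algebra over $\mathbb Q_5$, $G=\mathcal D^\times$ and $\ell=2$. Let $\rho$ be induced from a tame character of order 3 of $F^\times\mathcal O_{\mathcal D}^\times$ that is trivial on $\varpi$. Its twists $\rho_t=\rho\otimes t^{\operatorname{val}\circ\operatorname{Nrd}}$ are irreducible and pairwise distinct. The form $\rho_t\mapsto t$, extended by zero, is regular. But every trace on $\rho_t$ is a Laurent polynomial in $t^2$.

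### 1.2. Previous results

Over $\mathbb C$, trace forms and regular forms coincide. This is due to Bernstein, Deligne and Kazhdan [BDK] without twisting, to Rogawski [R] for $\theta$ of finite order and $\omega=1$, and to Henniart and Lemaire [HL] in general. The twisted density theorem is in [LH].

In characteristic $\ell$, the best result is that of Ciubotaru and He [CH, Theorem B]. It treats untwisted groups when $\ell\nmid|W|$. By the example above, (iii) must be added to its statement. He [He2] has recently determined the *kernel* of the untwisted trace map for all $\ell\ne p$; for the image, that paper relies on [CH]. We consider only the image.

### 1.3. New results

**Theorem A.** *The trace forms on $R(G^\natural)$ are exactly the good forms in each of the following cases.*

- *(a) $|W^\theta|$ is invertible in $k$. Here $F$, $\theta$ and $\omega$ are arbitrary.*
- *(b) $\omega=1$, and for all $M\in\mathcal L$ the image of the centre $Z(\Gamma_M)$ in $\Lambda_M$ has finite index, invertible in $k$. In this case every regular form is good.*

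For $k=\mathbb C$, part (a) is the Paley–Wiener theorem of [HL].

The next results allow $\ell$ to divide $|W|$. In the untwisted case, let $\Phi^{[\ell^a]}$ be the linear form whose value on an irreducible $\pi$ is $\Phi(\pi)^{\ell^a}$.

**Theorem B.** *Let $G$ be untwisted and let $\ell\ne p$ be any prime. Let $\ell^a$ be the largest power of $\ell$ dividing the exponent of one of the finite groups $M/Z(M)M^1$, $M\in\mathcal L$. Then $\Phi^{[\ell^a]}$ is a trace form for every regular form $\Phi$.*

**Theorem C.** *The trace forms are exactly the good forms in each of the following cases.*

- *(a) $\ell\neq p$ is any prime, $G$ is untwisted, and every Levi subgroup of $G$ is a product of groups $GL_n(E)$, with $E/F$ finite, and groups with compact centre. This includes $GL_n$, $Sp_{2n}$, $G_2$, special orthogonal groups of quadratic forms, and unitary groups attached to quadratic extensions.*
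- *(b) $\ell\ne p$ is odd, $G=GL_n(F)$, $\omega=1$, and $G^\natural$ is the twisted space of $g\mapsto{}^tg^{-1}$.*

**Theorem D.** *Let $p$ be odd, $k=\overline{\mathbb F}_2$, and let $G$ be the split connected similitude group $GSO_{18}(F)$. There is a good form on $R(G)$ which is not a trace form.*

So Theorem A is false without some hypothesis, and the Frobenius in Theorem B cannot be removed, even for good forms.

## 2. Preliminaries

Haar measures give open pro-$p$ subgroups a volume that is a power of $p$. The letter $K$ denotes an open pro-$p$ subgroup with Iwahori decompositions, $e_K$ its idempotent, and $\mathcal H_K$ its Hecke algebra. When $\theta$ is involved, we take for $K$ a congruence subgroup of $I$ on which $\omega$ is trivial. Let $\mathfrak z$ be the Bernstein centre of $G$ over $k$, and $A_M$ the split centre of $M$.

We use the following known facts.

**(P1)** [V1, Ch. II], [D2, Appendix]. Irreducible representations are admissible, and the parabolic functors preserve finite length. The representations of depth $\le r$ are cut out by an idempotent $\varepsilon_r\in\mathfrak z$, compatibly with the parabolic functors and with unramified twists. A set of irreducible representations has bounded depth if and only if they all have nonzero fixed vectors under a single $K$.

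Thus (i) says that $\Phi$ *has depth $\le r$* for some $r$, meaning that it vanishes in depth $>r$.

**(P2)** [DHKM, Theorems 1.1, 1.2, Corollary 1.5]. The algebra $\mathcal H_K$ is finite over the image of $\mathfrak z$, and this image is a finitely generated $k$-algebra. Jacquet functors preserve admissibility over noetherian $\mathbb Z[1/p]$-algebras.

Apply this to $k[G/K]$. For a parabolic $P=MN$ and $a\in A_M$, we obtain a monic $f\in\mathfrak z[T]$ such that $f(a)$ kills $(r_P\pi)^{K\cap M}$. This holds for every $\pi$ generated by $\pi^K$, over any extension field of $k$.

**(P3)** (Jacquet's lemma [V1, II.3].) For admissible $\pi$, the projection $\pi^K\to(r_P\pi)^{K\cap M}$ is onto. Call $\gamma$, in $M$ or in $M^\natural$, *positive* if $\gamma$ contracts $K\cap N$ and $\gamma^{-1}$ contracts $K\cap\bar N$. For such $\gamma$, the projection carries $T_\gamma=e_K\gamma e_K$ to $\delta_P^{1/2}(\gamma)\,e_{K\cap M}\gamma e_{K\cap M}$. If $a\in A_M$ is strictly dominant, $T_a$ is nilpotent on the kernel.

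**(P4)** (Geometric lemma [HL, 4.1].) For $L,M\in\mathcal L$, the functor $r_Li_M$ has a filtration indexed by the $\theta$-orbits in $W_L\backslash W/W_M$. Orbits with more than one element contribute zero to the character. A $\theta$-fixed minimal representative $w$ contributes
$$i^L_{L\cap wM}\circ w\circ r^M_{M\cap w^{-1}L}.$$
Here $(w\Sigma)(\delta)=\omega(n)^{-1}\Sigma(n^{-1}\delta n)$, where $n$ represents $w$.

**(P5)** (Constant terms [HL, 4.7], [CH, §2].) We have $\Theta_{i_M\Sigma}(\varphi)=\Theta_\Sigma(\varphi_P)$. If $\varphi$ is bi-$K$-invariant, then $\varphi_P(\delta)$ is a sum over $x\in P\backslash G/K$ of the integrals $\delta_P^{1/2}(\delta)\int_N\varphi(x^{-1}\delta nx)\,dn$, each multiplied by a power of $p$ and a value of $\omega$.

The proofs of (P4), and of (P5) in this form, require only division by $p$, so they apply over $k$.

### Weights

Write $i_M^*\Phi=\Phi\circ i_M$ and $r_M^*\Xi=\Xi\circ r_M$. For a regular form $\Phi$, define its *weight components* $\Phi_\lambda$ by
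$$\Phi(\Psi x)=\sum_{\lambda\in D_G}\Psi(\lambda)\Phi_\lambda(x).$$
We say that $\Phi$ has weight $\lambda$ if $\Phi=\Phi_\lambda$.

Taking weight components and applying $i_M^*$ both preserve regularity and goodness. By (P4), $r_M^*$ preserves regularity. By (P5), every trace form is good.

**Lemma 2.1.** *Over $\mathbb C$, every regular form is good.*

*Proof.* Suppose $\Theta_\Sigma$ vanishes on $M^\natural_\lambda$, and hence on $A_MM^\natural_\lambda$. Let $Y\subset X_M$ be the finite group of characters trivial on $A_M$ and on $\lambda$. Then $\sum_{\Psi\in Y}\Psi\Sigma=0$ in $R(M^\natural)$. Applying $(i_M^*\Phi)_\lambda$ gives $|Y|c_\lambda=0$. ∎

**Lemma 2.2.** *Let $\Phi$ be good of weight $\lambda$. On any finite subset of $R(G^\natural)$, it agrees with $\operatorname{tr}\varphi$ for some $\varphi$ supported on $G^\natural_\lambda$.*

*Proof.* Both forms have weight $\lambda$, so it suffices to treat strongly irreducible $\Pi_1,\dots,\Pi_m$ lying in distinct $X_G$-orbits. By (iii), there are $\varphi_j$ supported on $G^\natural_\lambda$ with $\Theta_{\Pi_j}(\varphi_j)=\Phi(\Pi_j)$. Choose $K$ such that all $\varphi_j$ are bi-$K$-invariant.

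Let $G'=\ker(G\to\Lambda_G)$. Since $G'A_G$ has finite index in $G$, the restrictions of the $\Pi_j$ to $G'$ are semisimple of finite length. No two have a common constituent. Otherwise $G/G'$ would have an eigenvector in $\operatorname{Hom}_{G'}(\Pi_i,\Pi_j)$, making $\Pi_j$ a twist of $\Pi_i$.

By Jacobson density, there is a bi-$K$-invariant $f_j\in C_c^\infty(G')$ acting as $1$ on $\Pi_j^K$ and as $0$ on the other $\Pi_i^K$. Take $\varphi=\sum f_j*\varphi_j$. ∎

The next lemma adapts [BDK, 5.3].

**Lemma 2.3.** *The map $r_M^*$ preserves trace forms.*

*Proof.* Let $\varphi\in C_c^\infty(M^\natural)$ be bi-$(K\cap M)$-invariant. If $\Pi^K=0$, then $\Theta_{r_M\Pi}(\varphi)=0$ by (P3).

Choose a strictly dominant $\theta$-fixed $a\in A_M$. By (P2), there is $g\in\mathfrak z[T]$ such that $a^{-1}$ acts as $g(a)$ on $(r_M\Pi)^{K\cap M}$ for all strongly irreducible $\Pi$. So $\varphi$ acts as $g(a)^ma^m\varphi$ for every $m$. Taking $m$ large expresses $\Theta_{r_M\Pi}(\varphi)$ as a fixed $\mathfrak z$-linear combination of traces of operators $e_{K\cap M}\,a\gamma\,e_{K\cap M}$, with $\gamma\in M^\natural$ positive.

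The operators $T_a$ and $T_\gamma$ commute up to the scalar $\omega(a)$. Hence $T_aT_\gamma$ is nilpotent on the kernel in (P3). Each of our traces is therefore a fixed multiple of $\operatorname{tr}(T_aT_\gamma\mid\Pi^K)$. ∎

### Newton points

Let $\mathfrak a_M=X_*(A_M)\otimes\mathbb R$, and write $\mathfrak a=\mathfrak a_{M_0}=\mathfrak a_G\oplus\mathfrak a^G$. Fix a $W$-invariant inner product on $\mathfrak a$ which is $\theta$-invariant on $\mathfrak a^G$. Let $\operatorname{pr}_M$ be the orthogonal projection onto $\mathfrak a_M$. For $\nu\in\mathfrak a$, let $M_\nu$ be the Levi subgroup centralizing $\nu$.

Let $M\in\mathcal L$, and let $\bar M$ be the corresponding Levi subgroup of $G_{\rm ad}(F)$. Consider the valuation map $\bar M\to\mathfrak a_M\cap\mathfrak a^G$, normalized by $x(\varpi)\mapsto\operatorname{pr}_Mx$, followed by averaging over $\theta$. The group $\bar M$ has finite index in the group of automorphisms of $G_{\rm ad}$ generated by $\bar M$ and $\theta$. By transfer, our map extends uniquely to a homomorphism on the larger group. We obtain
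$$H_M:\Lambda_M\longrightarrow(\mathfrak a_M\cap\mathfrak a^G)^\theta .$$
By uniqueness, these maps are $W^\theta$-equivariant, and $H_M=\operatorname{pr}_M\circ H_L$ on $\Gamma_L$ for $L\subset M$. They kill $Z(\Gamma_G)$. Tensoring with $\mathbb R$ shows that
$$\Lambda_M\longrightarrow\Lambda_G\times\mathfrak a^G\quad\text{is injective,}\tag{1}$$
where the second component is $H_M$.

## 3. All families of representations are induced

This section replaces the unitarity arguments of [BDK] and [HL]. The idea of a Langlands classification over a valued coefficient field is due to Dat [D1].

Let $k'\supset k$ be algebraically closed, with a non-archimedean absolute value trivial on $k$. Until Theorem 3.4, representations are untwisted, of finite length, and over $k'$. Levi subgroups contain $M_0$ but need not be $\theta$-stable.

The *slope* of a character $\chi$ of $A_M$ is the linear form $x\mapsto\log|\chi(x(\varpi))|$, which we view as a vector in $\mathfrak a_M$. A representation $\tau$ of $M$ decomposes as $\bigoplus_\nu\tau[\nu]$ according to the slopes of the generalized eigencharacters of $A_M$.

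Call $\tau$ *pure of slope $\nu$* if $\nu\in\mathfrak a_M$ is the only slope of $\tau$ and of each of its Jacquet modules. Purity passes to subquotients and to Jacquet modules.

**Lemma 3.1.** *Suppose $\operatorname{End}_G(\pi)=k'$, and let $\nu$ be the slope of the central character of $\pi$. Suppose some irreducible subquotient $\pi_0$ satisfies $(\mu-\nu,x)\le0$ for all standard $L$, all slopes $\mu$ of $r_L\pi_0$, and all dominant $x\in\mathfrak a_L$. Then $\pi$ is pure. If $\nu=0$, then $\mathfrak z$ acts on $\pi$ by scalars of absolute value $\le1$.*

*Proof.* After an unramified twist we may assume $\nu=0$. Let $\zeta:\mathfrak z\to k'$ give the action on $\pi$. Choose $K$, normal in a special maximal compact subgroup, with $\pi_0^K\neq0$.

The Cartan decomposition gives Bernstein's description of $\mathcal H_K$. It is spanned over $k$ by the elements $fT_{x(\varpi)}f'$, where $f,f'$ run through a finite set and $x$ runs through the dominant cocharacters.

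The $T_{x(\varpi)}$ form a finitely generated commutative monoid. By (P3) and the hypothesis, their eigenvalues on $\pi_0^K$ have absolute value $\le1$. By Cayley–Hamilton they form a bounded set of operators. So all of $\mathcal H_K$ has bounded image in $\operatorname{End}(\pi_0^K)$. Applying this to the powers of $z\in\mathfrak z$ gives $|\zeta(z)|\le1$.

Now apply (P2) to each irreducible subquotient of $\pi$. Every eigenvalue of $a\in A_L$ on $r_L\pi$ has absolute value $\le1$. The same holds for $a^{-1}$, so all slopes vanish. ∎

**Lemma 3.2.** *Let $\tau$ be an irreducible representation of $M=M_\nu$, pure of slope $\nu$. Let $w\in W$, and let $P$ and $P'$ have Levi components $M$ and $wM$. Then $(r_{P'}i_P\tau)[w\nu]\simeq w\tau$, and this is the term indexed by $w$ in the geometric lemma. In particular $\operatorname{End}_G(i_P\tau)=k'$.*

*Proof.* The term indexed by $u\in W$ has the single slope $\operatorname{pr}_{wM}(u\nu)$. Comparing norms, this equals $w\nu$ only if $u\nu=w\nu$, that is, only if $u\in wW_M$. The last assertion follows from Frobenius reciprocity. ∎

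**Proposition 3.3.**

1. *For every irreducible $\pi$ there is a unique dominant $\nu$ such that $r_{M_\nu}\pi$ has an irreducible quotient which is pure of slope $\nu$.*
2. *In Lemma 3.2, $i_P\tau$ is irreducible.*

*Proof.* We first prove existence in (1). Among the dominant $\nu$ with $(r_{M_\nu}\pi)[\nu]\ne0$, choose one of maximal norm. The set is nonempty, because it contains the slope of the central character. Let $\tau$ be an irreducible quotient of $(r_{M_\nu}\pi)[\nu]$.

Let $L\subset M_\nu$ be standard, and let $\mu$ be a slope of $r_L\tau$, so that $\operatorname{pr}_{M_\nu}\mu=\nu$. Let $\mu_0$ be the point nearest to $\mu$ in the closed dominant cone of $\mathfrak a_L$. Then $\mu_0=\operatorname{pr}_{M_{\mu_0}}\mu$. Hence $\mu_0$ is a slope of $r_{M_{\mu_0}}\pi$, and $\|\mu_0\|\le\|\nu\|$. Therefore
$$\|\mu-\mu_0\|^2=\|\mu\|^2-\|\mu_0\|^2\ge\|\mu\|^2-\|\nu\|^2=\|\mu-\nu\|^2,$$
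so $\mu_0=\nu$. If $x\in\mathfrak a_L$ is dominant for $M_\nu$, then $\nu+tx$ is dominant for small $t>0$. Hence $(\mu-\nu,x)\le0$. By Lemma 3.1, $\tau$ is pure.

For (2), let $\pi$ be an irreducible subquotient of $i_P\tau$. Take any dominant $\nu'$, with $L=M_{\nu'}$, such that $r_L\pi$ has an irreducible quotient $\tau'$ pure of slope $\nu'$. By the geometric lemma, $\tau'$ is a subquotient of some $\sigma=i^L_{L\cap wP}\tau''$, where $\tau''$ is irreducible and pure of slope $w\nu$.

The centralizer of $w\nu$ in $L$ is $L\cap wM$, so $\operatorname{End}_L(\sigma)=k'$ by Lemma 3.2. By Lemma 3.1, $\sigma$ is pure of slope $\nu'$. Since $\tau''$ is a quotient of a Jacquet module of $\sigma$, we get $\nu'=w\nu$.

Thus $\nu'$ is the dominant conjugate of $\nu$, whatever $\pi$ is. Every irreducible subquotient of $i_P\tau$ therefore contributes to $(r_Li_P\tau)[\nu']$, which is irreducible by Lemma 3.2. This proves (2).

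In (1), Frobenius reciprocity now gives $\pi\simeq i_{M_\nu}\tau$, and the argument just given shows that $\nu$ is unique. ∎

**Theorem 3.4.** *Let $k'\supset k$ be algebraically closed. Every strongly irreducible $\omega$-representation $\Pi$ over $k'$ is isomorphic to $i_M(\Psi\Sigma_{k'})$ for some $M\in\mathcal L$, some strongly irreducible $\Sigma$ over $k$, and some $\Psi\in X_M(k')$.*

*Proof.* We use induction on $\dim G$. For each absolute value on $k'$ trivial on $k$, let $\nu$ be attached to $\pi$ by Proposition 3.3. By uniqueness, and because $\omega$ takes values in $k$, the linear form $\nu$ is $\theta$-invariant. So $M_\nu\in\mathcal L$, and $(r_{M_\nu}\Pi)[\nu]$ is a strongly irreducible $\omega$-representation. By Frobenius reciprocity it induces $\Pi$. If $M_\nu\ne G$ for some absolute value, we conclude by induction.

Otherwise $\pi$ is pure for every absolute value. Write $k'^\times=k^\times\times V$, with $V$ uniquely divisible. The $V$-component of the character by which $A_G$ acts is $\theta$-invariant. It extends to a homomorphism $\Lambda_G\to V$. After twisting by the inverse of this homomorphism, $\pi$ is pure of slope $0$ for every absolute value.

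Every element of $k'\smallsetminus k$ has absolute value $>1$ for some such absolute value. By Lemma 3.1, $\mathfrak z$ therefore acts through a character with values in $k$. By (P2), $\mathcal H_K$ acts on $\pi^K$ through a finite-dimensional $k$-algebra. Hence $\pi$ is defined over $k$, and $\Pi(\theta)$ is a scalar multiple of an intertwiner defined over $k$. Absorb the scalar into $\Psi$. ∎

**Corollary 3.5.** *Let $\Sigma$ be a strongly irreducible $\omega$-representation of $M^\natural$ over $k$. At the geometric generic point $\Psi$ of $X_M$, the representation $i_M(\Psi\Sigma)$ is strongly irreducible. If $w\in W^\theta$ and $wM\in\mathcal L$, then $i_{wM}\circ w=i_M$ on $R(M^\natural)$.*

*Proof.* Choose $\nu\in(\mathfrak a^G)^\theta$ with $M_\nu=M$. Give $k(X_M)$ the monomial absolute value with $\log|\lambda|=(\nu,H_M(\lambda))$, and extend it to the algebraic closure. Then $\Psi\Sigma$ is pure of slope $\nu$, and Proposition 3.3 applies.

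Lemma 3.2, (P4) and Frobenius reciprocity give a nonzero map $i_M(\Psi\Sigma)\to i_{wM}(w(\Psi\Sigma))$ of $\omega$-representations. It must be an isomorphism. The two characters are Laurent polynomials in $\Psi$, so they agree at $\Psi=1$. ∎

**Corollary 3.6.** *For each $r$ there is a finite set $\mathcal S_r$ of pairs $(M,\Sigma)$, with $\Sigma$ strongly irreducible of depth $\le r$, such that every strongly irreducible $\Pi$ of depth $\le r$ is isomorphic to some $i_M(\Psi\Sigma)$ with $(M,\Sigma)\in\mathcal S_r$.*

*Proof.* Choose $K$ such that every irreducible representation of depth $\le r$ has nonzero $K$-fixed vectors. By (P2), $\varepsilon_r\mathcal H_K$ is finitely generated, and its absolutely simple modules have bounded dimension. So these modules, equipped with a basis and with the operator $\Pi(\theta)$, are parametrized by a $k$-scheme $Y$ of finite type.

For each $(M,\Sigma)$, consider the points of $Y$ whose geometric fibre is isomorphic to some $i_M(\Psi\Sigma)^K$. They form a constructible set, by Chevalley's theorem. By Theorem 3.4 these sets cover all points of $Y$, closed or not. The constructible topology is quasi-compact, so finitely many of them cover $Y$. By the choice of $K$ and (P1), the isomorphisms on $K$-fixed vectors come from isomorphisms of $\omega$-representations. ∎

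In particular, a regular form has only finitely many nonzero weight components.

## 4. Proof of Theorem A(a)

We use the projection method of [BDK], with induction on $\dim G$. For $M\in\mathcal L$ put $U_M=i_Mr_M$. By (P4) and Corollary 3.5,
$$U_M\,i_Lx=\sum_w i_{L\cap w^{-1}M}\;r^L_{L\cap w^{-1}M}\,x .$$
So $U_M$ preserves the image of $i_L$. Modulo the images of the $i_{L'}$ with $L'\subsetneq L$, it acts there by a scalar. For $L=M$ this scalar is $n_M=[N_{W^\theta}(M):W_M^\theta]$, which is invertible in $k$.

Let $\mathcal A$ be a sufficiently high power of $\prod_{M\ne G}(1-U_M/n_M)$. Then $\mathcal A$ kills all properly induced classes. It commutes with twists and preserves depth.

Let $\Phi$ be good. For $M\ne G$, the form $\Phi\circ U_M=r_M^*i_M^*\Phi$ is a trace form, by induction and Lemma 2.3. Applying the factors of $\mathcal A$ one at a time shows that
$$\Phi\circ\mathcal A-\Phi\ \text{ is a trace form.}\tag{2}$$

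We may assume that $\Phi$ has weight $\lambda$ and depth $\le r$. Let $\Pi_1,\dots,\Pi_m$ be the members of $\mathcal S_r$ with $M=G$. By Lemma 2.2, some trace form $\Phi'$ of weight $\lambda$ agrees with $\Phi$ on all the $\mathcal A\Pi_j$. Multiplying by $\varepsilon_r$, we may assume that $\Phi'$ has depth $\le r$.

By Corollary 3.6, $\Phi\circ\mathcal A=\Phi'\circ\mathcal A$. Applying (2) to $\Phi-\Phi'$ shows that $\Phi$ is a trace form. ∎

## 5. Reduction to rigid forms

This reduction involves no division. It is a spectral counterpart of Clozel's integration formula [Cl] and of He's Newton decomposition [He1].

For a regular form $\Phi$, for $M\in\mathcal L$ and for $h\in(\mathfrak a^G)^\theta$, put
$$\Phi^{M,h}=\sum_{H_M(\lambda)=h}(i_M^*\Phi)_\lambda .$$
Call $h$ a *Newton point* of $\Phi$ if $\Phi^{M,h}\ne0$ for some $M$. There are finitely many Newton points, and they lie in a lattice independent of $\Phi$. Call $\Phi$ *rigid* if it has no nonzero Newton point.

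Let $\nu\in(\mathfrak a^G)^\theta$ be dominant. A regular form $\Xi$ on $R(M_\nu^\natural)$ has *type $\nu$* if $H_L(\lambda)=\nu$ for every weight $\lambda$ of every $(i_L^{M_\nu})^*\Xi$. Such a form is rigid for $M_\nu^\natural$.

**Proposition 5.1.**

1. *Every regular form is uniquely a finite sum $\sum_\nu r_{M_\nu}^*\Xi_\nu$, with $\Xi_\nu$ of type $\nu$.*
2. *If rigid good forms on $R(M^\natural)$ are trace forms for all $M\in\mathcal L$, then every good form on $R(G^\natural)$ is a trace form.*

*Proof.* Let $\Xi$ have type $\nu$, and put $\Phi'=r_{M_\nu}^*\Xi$. In the expansion of $i_M^*\Phi'$ given by (P4), every weight $\lambda$ of the term indexed by $w$ satisfies $H_M(\lambda)=\operatorname{pr}_M(w^{-1}\nu)$. This vector has norm $<\|\nu\|$ unless $w^{-1}\nu\in\mathfrak a_M$, that is, unless $wM\subset M_\nu$. So every Newton point of $\Phi'$ is either conjugate to $\nu$ or shorter than $\nu$.

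Let $h\in\mathfrak a_M$ be $\theta$-fixed and conjugate to $\nu$. The elements of $W$ sending $h$ to $\nu$ form a single $\theta$-stable double coset in $W_{M_\nu}\backslash W/W_M$. Its minimal element $w$ is $\theta$-fixed, and
$$\Phi'^{\,M,h}(x)=\Xi\bigl(i^{M_\nu}_{wM}\,wx\bigr).\tag{3}$$
In particular $\Phi'^{\,M_\nu,\nu}=\Xi$. Uniqueness in (1) follows: in a vanishing sum, consider a nonzero term with $\|\nu\|$ maximal.

For existence, let $\Phi\ne0$ be regular. Let $\nu$ be the dominant conjugate of a Newton point of maximal norm; it is $\theta$-fixed. Put $\Xi=\Phi^{M_\nu,\nu}$. A Newton point that projects to $\nu$ must equal $\nu$, by maximality. Hence $(i_L^{M_\nu})^*\Xi=\Phi^{L,\nu}$ for all $L\subset M_\nu$, and $\Xi$ has type $\nu$.

For $h$ conjugate to $\nu$, equation (3) and Corollary 3.5 give
$$(r_{M_\nu}^*\Xi)^{M,h}(x)=\Phi^{wM,\nu}(wx)=\Phi^{M,h}(x).$$
So subtracting $r_{M_\nu}^*\Xi$ from $\Phi$ removes all Newton points conjugate to $\nu$, and introduces only shorter ones. Since Newton points lie in a lattice, the process terminates.

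For (2), suppose $\Phi$ is good. Then $\Xi$ is good, hence a trace form. By Lemma 2.3, $r_{M_\nu}^*\Xi$ is a trace form. The difference is again good, and we continue. ∎

## 6. Rigid forms and idempotents

The next proposition shows that certain rigid forms are, locally over the centre, combinations of ranks of idempotents. A dual localization argument is used for the kernel in [He2].

**Proposition 6.1.** *Let $\omega=1$, and let $\Phi$ be a rigid regular form of weight $\lambda$. Suppose some $z\in Z(\Gamma_G)$ has image $n\lambda$ in $\Lambda_G$, with $n\ge1$ invertible in $k$. Then $\Phi$ is a trace form.*

*Proof.* Let $\Phi$ have depth $\le r$, and choose $K$ as in Corollary 3.6. Let $B=\mathcal H_K\rtimes\mathbb Z$ be the Hecke algebra of $(\Gamma_G,K)$.

Since $z\in G\theta^n$ is central, $\theta^n$ acts on $\mathcal H_K$ by an inner automorphism. So $\theta$ has finite order on $Z(\mathcal H_K)$. By (P2) and Noether's theorem on invariants, the central subalgebra $Z=Z(\mathcal H_K)^\theta[z^{\pm1}]$ of $B$ is finitely generated, and $B$ is finite over $Z$.

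We regard $\Phi$ as an additive function on finite-dimensional $B$-modules. Its value on $\Pi^K$ is $\Phi(\Pi)$, and it vanishes on the simple modules that are not simple over $\mathcal H_K$.

*Step 1: the families.* For $s=(M,\Sigma)\in\mathcal S_r$, put $O_s=k[\Lambda_M]$ and $V_s=i_M(\Psi_{\rm univ}\Sigma)^K$, where $\Psi_{\rm univ}:\Lambda_M\to O_s^\times$ is the tautological character. Then $V_s$ is a free $O_s$-module of finite rank with an action of $B$.

By Corollary 3.5, $Z(\mathcal H_K)$ and $z$ act on $V_s$ by scalars. This makes $O_s$ a $Z$-algebra. The element $z$ lies in $\Gamma_M$, and it acts by a nonzero constant times its class $[z]\in\Lambda_M$.

For $a\in A_M$, a nonzero constant times $[a]$ is an eigenvalue of $a$ on the Jacquet module of the generic fibre. By (P2), $[a]$ is integral over $Z$. Since $A_M$ and $z$ generate a subgroup of finite index in $\Lambda_M$, the algebra $O_s$ is finite over $Z$.

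Let $\Phi_s\in O_s$ be the function $\Psi\mapsto\Phi(i_M(\Psi\Sigma))$. A weight $\mu$ occurring in $\Phi_s$ maps to $\lambda$ and satisfies $H_M(\mu)=0$. By the injectivity in (1), $n\mu=[z]$. So $\Phi_s$ is a multiple of a single monomial, and
$$\Phi_s^{\,n}\in k\cdot z.\tag{4}$$

*Step 2: localization.* We claim that $(\Phi_s)_s$ lies in the image of the $Z$-linear map
$$B\longrightarrow\bigoplus_sO_s,\qquad b\longmapsto(\operatorname{tr}(b\mid V_s))_s .$$
Both modules are finite over $Z$, so it suffices to check this after completing at each maximal ideal $\mathfrak m$ of $Z$.

By Hensel's lemma, $z=u^n$ for a unit $u$ of $\hat Z$. Let $S_1,\dots,S_t$ be the simple $B/\mathfrak mB$-modules. Idempotents lift to $\hat B$, so there are idempotents $e_i\in\hat B$ with $\dim e_iS_j=\delta_{ij}$. Put
$$b=\frac{u}{u(\mathfrak m)}\sum_i\Phi(S_i)\,e_i .$$

The completion of $O_s$ is the product of the complete local domains $\hat O_{s,y}$, for the points $y$ above $\mathfrak m$. In $\hat O_{s,y}$, the trace of $e_i$ is its rank, which is the multiplicity of $S_i$ in the fibre of $V_s$ at $y$. Hence
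$$\operatorname{tr}(b\mid V_s)=u\,\Phi_s(y)/u(\mathfrak m)\quad\text{in }\hat O_{s,y}.$$
By (4), the element $\Phi_s/u$ of $\hat O_{s,y}$ is algebraic over $k$, hence constant. So the right side equals $\Phi_s$. This proves the claim.

*Step 3: conclusion.* We have found $b\in B$ with $\operatorname{tr}(b\mid\Pi^K)=\Phi(\Pi)$ for all strongly irreducible $\Pi$ of depth $\le r$. Scaling $\Pi(\theta)$ shows that the component $b_1\in\mathcal H_K\theta$ of $b$ has the same property. Then $\Phi=\operatorname{tr}(\varepsilon_rb_1)$. ∎

**Proof of Theorem A(b).** Decompose a regular form by Proposition 5.1(1). Apply Proposition 6.1 to each weight component of each $\Xi_\nu$, and then apply Lemma 2.3. ∎

**Proof of Theorem B.** Identify $D_M$ with $M/M^1$. By additivity of Frobenius, $\Phi^{[\ell^a]}(\pi)=\Phi(\pi)^{\ell^a}$ for every $\pi$ of finite length. So $\Phi\mapsto\Phi^{[\ell^a]}$ is additive and commutes with $i_M^*$ and $r_M^*$. It preserves regularity and rigidity, and it multiplies weights by $\ell^a$.

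By Proposition 5.1(1), $\Phi$ is a sum of forms $r_M^*\Xi$, with $\Xi$ rigid of a single weight $\lambda$. The order of $\ell^a\lambda$ in $M/Z(M)M^1$ is prime to $\ell$. Hence $\Xi^{[\ell^a]}$ is a trace form by Proposition 6.1, and Lemma 2.3 concludes. ∎

## 7. General linear and classical groups

In this section $k$ has characteristic $\ell$, and $G_n=GL_n(F)$. The weight of $g$ is $\operatorname{val}\det g$. We must treat the weights that Proposition 6.1 does not reach.

### 7.1. Trace forms from characteristic polynomials

Let $\mathfrak c_n$ be the set of monic polynomials $Q\in F[T]$ of degree $n$ with $Q(0)\neq0$. Give it the measure $d^*Q=|Q(0)|^{-(n+1)/2}dQ$. Let $G_n^{\rm cyc}$ be the open set of matrices having a cyclic vector, and let $C_Q$ be the companion matrix of $Q$. The maps
$$G_n\times\mathfrak c_n\to G_n^{\rm cyc}\to\mathfrak c_n,\qquad(g,Q)\mapsto gC_Qg^{-1}\mapsto Q,$$
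are surjective submersions.

Consider compactly supported measures with locally constant density in $\mathbb Z[q^{\pm1/2}]$. Push-forward of such measures along a surjective submersion is surjective, since a submersion is locally a projection. The composite push-forward is bijective on $G_n$-coinvariants. Hence so is the push-forward along the second map, and this remains true after tensoring with $k$.

Therefore each $f\in C_c^\infty(\mathfrak c_n,k)$ defines a trace form $t_f=\operatorname{tr}\varphi$. Here $\varphi\in C_c^\infty(G_n^{\rm cyc},k)$ is any function such that $\varphi\,dg$ pushes forward to $f\,d^*Q$. The same construction applies to $G_a\times G_b$.

Write $x\times y$ for parabolic induction.

**Lemma 7.1.** *Let $n=a+b$, and let $m:\mathfrak c_a\times\mathfrak c_b\to\mathfrak c_n$ be multiplication. Then $t_f(x\times y)=t_{f\circ m}(x\otimes y)$.*

*Proof.* We may assume that $f$ and $\varphi$ take values in $\mathbb Z[q^{\pm1/2}]\subset\mathbb R$. Submodules and quotients of a cyclic $F[T]$-module are cyclic. So the constant term $\varphi_P$ of (P5) is supported on $G_a^{\rm cyc}\times G_b^{\rm cyc}$.

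We must show that its push-forward has density $f\circ m$. This is an identity between locally constant real-valued functions. It therefore suffices to check it on the dense open set where $Q_1Q_2$ is separable.

For a test function $h$ on that set, van Dijk's classical integration formula gives
$$\int h\,\varphi_P=\int_{\mathfrak c_n}f(Q)\sum_{Q=Q_1Q_2}\frac{h(Q_1,Q_2)}{\Delta(Q_1,Q_2)}\,d^*Q,$$
where
$$\Delta=|\operatorname{Res}(Q_1,Q_2)|\;|Q_1(0)|^{-b/2}\,|Q_2(0)|^{-a/2}$$
is the square root of the absolute value of the relative Weyl discriminant. The Jacobian of $m$ is the resultant, up to sign. So the right side equals $\int h\cdot(f\circ m)\,d^*Q_1\,d^*Q_2$. ∎

Call $Q$ *elliptic* if it is irreducible and separable. If $f$ has elliptic support, then $t_f$ kills properly induced classes, by Lemma 7.1.

**Lemma 7.2.** *Let $\Phi$ be a good form on $R(G_n)$ of weight $d$ which kills properly induced classes. For any $r$, it agrees in depth $\le r$ with some $t_f$, where $f$ is supported on elliptic $Q$ with $\operatorname{val}Q(0)=d$.*

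*Proof.* Let $\mathcal D$ be a central division algebra of dimension $n^2$ over $F$. We use Dat's theorem [D3] (see also [MiS]): the Langlands–Jacquet transfer reduces modulo $\ell$, and it identifies the Grothendieck group of $G_n$ over $\overline{\mathbb F}_\ell$, modulo properly induced classes, with that of $\mathcal D^\times$.

Let $\rho$ run through the irreducible $\overline{\mathbb F}_\ell$-representations of $\mathcal D^\times$, one from each class of unramified twists. Let $t$ be the length of $\rho|_{\mathcal O_{\mathcal D}^\times}$. By Clifford theory, $\rho$ is induced from a representation $\rho_0$ of the subgroup of elements of weight divisible by $t$, and $\rho_0$ is irreducible on $\mathcal O_{\mathcal D}^\times$. The character $\Theta_\rho$ vanishes in weight $d$ exactly when $t\nmid d$.

The image of $\rho_0$ is finite and solvable, so $\rho_0$ lifts to characteristic $0$ by the Fong–Swan theorem. Inducing gives a lift $\tilde\rho$ of $\rho$ which is invariant under the unramified characters of order dividing $t$. The corresponding discrete series representation of $G_n$ is integral and has the same invariance. Let $x_\rho$ be its reduction. We record three facts.

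- The twists of the $x_\rho$ span $R(G_n)$ modulo properly induced classes. This follows from Dat's theorem and from Theorem 3.4 for the extension $k/\overline{\mathbb F}_\ell$. By Corollary 3.6, finitely many $\rho$ suffice in depth $\le r$.
- If $t\nmid d$, the character of $x_\rho$ vanishes in weight $d$. Then $\Phi(x_\rho)=0$ by Lemma 2.2.
- If $f$ has elliptic support, then $t_f(x_\rho)=(-1)^{n-1}\int f\,\Theta_\rho\,d^*Q$. This is the reduction of the Jacquet–Langlands character identity.

The nonzero restrictions of the $\Theta_\rho$ to weight $d$ are linearly independent, by the density argument in Lemma 2.2. They are locally constant, so they remain independent on the dense set of elliptic elements. We can therefore choose $f$ with $t_f(x_\rho)=\Phi(x_\rho)$ for the finitely many relevant $\rho$. ∎

### 7.2. Rigid forms on $G_n$

**Proposition 7.3.** *Every rigid good form on $R(G_N)$ is a trace form.*

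*Proof.* Fix $r$ and $s\in\mathbb Q$. Let $\mathcal F_n$ be the space of rigid good forms on $R(G_n)$ of depth $\le r$ and weight $sn$; it is zero if $sn\notin\mathbb Z$. On each family of Corollary 3.6, such a form is a multiple of one fixed monomial. So $\mathcal F_n$ is finite-dimensional. We must show that $\mathcal F_N$ consists of trace forms.

Let $\mathcal R=\bigoplus_nR(G_n)_{\le r}$, a commutative graded algebra under $\times$. If $\Phi\in\mathcal F_{a+b}$ and $y\in\mathcal R_b$, then $x\mapsto\Phi(x\times y)$ belongs to $\mathcal F_a$. So the common kernel of the $\mathcal F_n$ is an ideal of $\mathcal R$. Let $\bar{\mathcal R}$ be the quotient.

Then $\bar{\mathcal R}_n$ is dual to $\mathcal F_n$. Its quotient by products of elements of positive degree is dual to the subspace $\mathcal E_n\subset\mathcal F_n$ of forms killing properly induced classes. Using Lemma 7.2, represent bases of $\mathcal E_1,\dots,\mathcal E_N$ by finitely many functions $f$.

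*Clusters.* For $Q$ in the support of one of these functions, let $C(Q)\subset\bar F$ be the union of the closed discs of radius $\epsilon$ about its roots. By compactness of the supports, we can choose $\epsilon$ so small that the following hold for all such $Q$:

- the discs making up $C(Q)$ are disjoint, and all their points have valuation $s$;
- each of our functions in degree $\deg Q$ is constant on the set of polynomials having all their roots in $C(Q)$.

For the second condition, note that the Galois group permutes the discs of $C(Q)$ transitively. So such a polynomial has exactly one root in each disc, and is close to $Q$.

Two of these clusters are equal or disjoint, and there are finitely many. Call them $C_1,\dots,C_m$, and let $n_j$ be the number of discs in $C_j$. For any polynomial over $F$, the number of its roots in $C_j$, counted with multiplicity, is divisible by $n_j$.

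For $\alpha\in\mathbb N^m$, let $U_\alpha$ be the compact open set of monic polynomials having $\alpha_jn_j$ roots in each $C_j$ and no other roots. Let $t_\alpha$ be the trace form attached to its indicator function, cut off by $\varepsilon_r$.

*A homomorphism.* We have $Q_1Q_2\in U_\alpha$ exactly when $(Q_1,Q_2)\in U_\beta\times U_\gamma$ for some $\beta+\gamma=\alpha$. By Lemma 7.1, the map
$$\eta:\mathcal R\to k[Y_1,\dots,Y_m],\qquad\eta(x)=\sum_\alpha t_\alpha(x)Y^\alpha,$$
is a homomorphism of graded algebras, where $\deg Y_j=n_j$.

Each $t_\alpha$ of degree $n$ has weight $sn$. Multiplicativity then shows that $t_\alpha$ is rigid. So $t_\alpha\in\mathcal F_n$, and $\eta$ factors through $\bar{\mathcal R}$.

Choose homogeneous elements $x_i\in\bar{\mathcal R}$ lifting a basis of the indecomposables in degrees $1,\dots,N$. They generate $\bar{\mathcal R}$ in these degrees. By the choice of $\epsilon$, the span of the coefficients of $Y_1,\dots,Y_m$ in $\eta$ contains $\mathcal E_1,\dots,\mathcal E_N$. So the polynomials $\eta(x_i)$ have linearly independent linear terms.

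Hence the $\eta(x_i)$ are algebraically independent, and $\eta$ is injective on $\bar{\mathcal R}_N$. By duality, the trace forms $t_\alpha$ of degree $N$ span $\mathcal F_N$. ∎

### 7.3. Proof of Theorem C

By Proposition 5.1(2), it suffices to treat rigid good forms on each $M^\natural$.

For a product, $R(M_1^\natural\times M_2^\natural)=R(M_1^\natural)\otimes R(M_2^\natural)$. A rigid good form stays rigid and good when one variable is fixed. For a given weight and depth bound, the spaces of rigid good forms are finite-dimensional, by (1) and Corollary 3.6. So a rigid good form on the product is a sum of tensor products of such forms. It therefore suffices to treat each factor.

For (a), general linear factors are covered by Proposition 7.3. Factors with compact centre are covered by Proposition 6.1 with $n=1$.

For (b), each $M^\natural$ is a product of a twisted $GL_m$ and of spaces $GL_a\times GL_a$ twisted by the swap. The twisted $GL_m$ has a single weight, and Proposition 6.1 applies with $z=\theta^2$ and $n=2$.

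For the swap, we use the identity
$$\operatorname{tr}\bigl((\pi(f_1)\otimes\pi(f_2))\circ\mathrm{swap}\bigr)=\operatorname{tr}\pi(f_1*f_2).$$
It shows that $\pi\mapsto(\pi\otimes\pi,\mathrm{swap})$ identifies $R(G_a)$ with the twisted Grothendieck space, compatibly with weights, induction and trace forms. So Proposition 7.3 applies. ∎

## 8. Proof of Theorem D

Here $G=GSO_{18}(F)$ and $k=\overline{\mathbb F}_2$. The weight is the valuation of the similitude factor, and the central element $\varpi$ has weight $2$. Let $c\in S_9\subset W=W(D_9)$ have cycle type $(5,3,1)$.

### Step 1: a good form

Let $I'\subset I$ be the kernel of the projection of $I$ onto the $2$-primary part of its finite torus quotient. The pro-order of $I'$ is odd.

By the presentation in [V2], the augmentation ideal of $k[I/I']$ generates a nilpotent ideal of the Hecke algebra $\mathcal H_{I'}$. The quotient is the Iwahori–Hecke algebra with parameter $q=1$. This is the group algebra $k[\tilde W]$ of the extended affine Weyl group. So $\pi^{I'}$ is a $\tilde W$-module for each irreducible $\pi$. Define
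$$\Xi(\pi)=\operatorname{tr}(c\mid\pi^{I'}),\qquad\Phi(\pi)=\chi_\pi(\varpi)^{1/2}\,\Xi(\pi),$$
where $\chi_\pi$ is the central character. Square roots are unique in $k$, so $\Phi$ has weight $1$.

We claim that $\Phi$ kills properly induced classes. Let $M\ne G$, and let $\sigma$ be an irreducible representation of $M$. By the Iwasawa and Bruhat decompositions, $(i_M\sigma)^{I'}$ is induced from $\sigma^{I'\cap M}$ as a module over the finite Hecke algebra. If $\xi$ is the character of $W_M$ on $\sigma^{I'\cap M}$, then
$$\Xi(i_M\sigma)=\sum_{w\in(W/W_M)^c}\xi(w^{-1}cw).$$

Let $V_4\subset W$ be the four-group generated by the sign changes on unions of two cycles of $c$. It centralizes $c$, so it permutes the terms of the sum and preserves their values. The group $\langle c,V_4\rangle$ fixes no nonzero vector in the reflection representation, so it lies in no conjugate of $W_M$. Hence every $V_4$-orbit of terms has even size, and the sum is zero. All constituents of $i_M\sigma$ have the same central character, so $\Phi(i_M\sigma)=0$.

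Thus $\Phi$ is regular and rigid, and (iii) needs checking only for $M=G$. There are two cases.

- If $\pi|_{G^1}$ is irreducible, then $\Theta_\pi$ is nonzero in weight $1$, by Jacobson density.
- Otherwise $\pi$ is induced from the subgroup of even weight, and $\pi^{I'}$ is induced from the corresponding subgroup of $\tilde W$. The element $c$ commutes with a translation of weight $1$, namely one that is central in the Siegel Levi subgroup. So the two terms of the induced character at $c$ are equal, and $\Phi(\pi)=0$.

Hence $\Phi$ is good.

### Step 2: a test class

We work over $\overline{\mathbb Q}_2\simeq\mathbb C$. The Iwahori–Hecke algebra of $G$ is generated by elements $T_0,\dots,T_9$, indexed by the affine diagram of $D_9$, and by the group $\Omega$ of length-zero elements. The end nodes of the diagram form the pairs $\{0,1\}$ and $\{8,9\}$.

Identifying the two nodes in each pair gives the diagram of $S_9$. Elements of $\Omega$ of even weight act trivially on this folded diagram. Elements of odd weight reverse it. Since $9$ is odd, they permute the four end nodes cyclically.

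For an irreducible character $\chi$ of $S_9$, let $E_\chi$ be the corresponding module of the Hecke algebra $\mathcal H_q(S_9)$. The element $T_{w_0}^2$ acts on it by a power $q^{f_\chi}$. So $\iota=q^{-f_\chi/2}T_{w_0}$ is an involution inducing the reversal of the diagram.

Let the $T_i$ act on $E_\chi$ through the folding, and let an element of $\Omega$ of weight $d$ act by $\iota^d$. This defines an irreducible representation $\pi_\chi$ of $G$ with $\pi_\chi^I=E_\chi$, on which $\varpi$ acts trivially.

The integral Hecke algebra preserves a lattice in $E_\chi$. So the supercuspidal support of $\pi_\chi$ is integral, and hence $\pi_\chi$ is integral [DHKM, Corollary 1.6]. Put
$$\tilde x=\sum_\chi\chi(c)\,\pi_\chi,$$
and let $x\in R(G)$ be its reduction modulo $2$.

We have $\pi_\chi^{I'}=\pi_\chi^I$, and taking $I'$-invariants commutes with reduction. The trace of $T_c$ on $E_\chi$ is a polynomial in $q$ with integer coefficients, whose value at $q=1$ is $\chi(c)$. Therefore
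$$\Phi(x)=\sum_\chi\chi(c)^2=|Z_{S_9}(c)|=15\neq0\quad\text{in }k.\tag{5}$$

### Step 3: the character of $x$

We show that the character of $\tilde x$, and hence that of $x$, vanishes on the elements of weight $1$ that are compact modulo the centre.

Let $\mathfrak f$ be a facet of the reduced building whose stabilizer $G_{\mathfrak f}$ contains an element of weight $1$. Let $U_{\mathfrak f}$ be the pro-$p$ radical of its parahoric subgroup. We may assume that $\mathfrak f$ lies in the closure of the base alcove.

The type of $\mathfrak f$ is a proper subset of the affine diagram, stable under an element of $\Omega$ of odd weight. It is therefore the full preimage of a proper, reversal-stable subset $J$ of the diagram of $S_9$. So the group $S_J\langle w_0\rangle$ lies in $(S_a\wr S_2)\times S_{9-2a}$ for some $a\ge1$.

No conjugate of $c$ lies in this group. Indeed, $c$ has odd order, and no two disjoint nonempty subsets of $\{5,3,1\}$ have the same sum. The virtual character $\sum_\chi\chi(c)\chi$ is supported on the class of $c$, so it restricts to zero on $S_J\langle w_0\rangle$. By Tits' deformation theorem, $\sum_\chi\chi(c)E_\chi$ is zero as a virtual module over $\mathcal H_q(S_J)\rtimes\langle\iota\rangle$.

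The representation $\pi_\chi^{U_{\mathfrak f}}$ of $G_{\mathfrak f}$ is semisimple and generated by its $I$-fixed vectors. The Hecke algebra of $(G_{\mathfrak f},I)$ acts on those vectors through $\mathcal H_q(S_J)\rtimes\langle\iota\rangle$. Hence
$$\tilde x^{\,U_{\mathfrak f}}=0\quad\text{as a virtual representation of }G_{\mathfrak f}.\tag{6}$$

A function supported on the elements in question is a sum of functions $\varphi$, each supported in weight $1$ in the stabilizer of one facet. Fix such a $\varphi$, and take a large finite convex subcomplex $\mathcal B$ of the building, invariant under that stabilizer.

By the theorem of Meyer and Solleveld [MeS], the oriented chain complex $\bigoplus_{\mathfrak f\in\mathcal B}\pi_\chi^{U_{\mathfrak f}}$ resolves the subspace $\sum_{\mathfrak f\in\mathcal B}\pi_\chi^{U_{\mathfrak f}}$. For $\mathcal B$ large, this subspace contains the image of $\pi_\chi(\varphi)$. Therefore
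$$\Theta_{\pi_\chi}(\varphi)=\int\varphi(g)\sum_{\mathfrak f\in\mathcal B,\ g\mathfrak f=\mathfrak f}\pm\operatorname{tr}\bigl(g\mid\pi_\chi^{U_{\mathfrak f}}\bigr)\,dg,$$
with signs independent of $\chi$. By (6), $\Theta_{\tilde x}(\varphi)=0$.

### Step 4: conclusion

Suppose $\Phi$ is a trace form. By He's theorem [He1, Theorems A–C], which is valid over $k$, it is a finite sum
$$\Phi=\sum_vr_{M_v}^*(\operatorname{tr}\varphi_v).$$
Here $v$ runs through the dominant rational coweights. The function $\varphi_v$ is supported on elements of $M_v$ that are compact modulo the centre and have Newton point $v$.

By (P5), $\operatorname{tr}\varphi_v$ has type $\nu$, where $\nu$ is the projection of $v$ to $\mathfrak a^G$. Since $\Phi$ is rigid, the uniqueness in Proposition 5.1(1) shows that $\Phi$ is the sum of the terms with $v$ central.

Taking the component of weight $1$, we get $\Phi=\operatorname{tr}\varphi$, with $\varphi$ supported on elements of weight $1$ that are compact modulo the centre. Step 3 gives $\Phi(x)=0$, contradicting (5). ∎
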